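\documentclass[10pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}^\infty_0}
\newcommand{\FK}{(\mathbf{RFK})}
\numberwithin{equation}{section}

\title{An elementary proof of the Fefferman--Phong inequality\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lansade proved that the Fefferman--Phong inequality holds on every complete weighted manifold with a relative Faber--Krahn inequality. We give a short proof of this theorem and of its local version, with the same hypotheses and the same dependence of the constants. The proof compares consecutive level sets of the test function, and the only result it quotes is Vitali's covering lemma.
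\end{abstract}

\section{Introduction}

The inequality of Fefferman and Phong \cite{FP,F} states that, for $p>1$, a potential $V\geq 0$ on $\R^n$ satisfies
\begin{equation}\label{eq:euclid}
 \int_{\R^n} V\psi^2\diff x\leq C_{n,p}\,\sup_{x,r}\, r^2\left(\fint_{B(x,r)}V^p\diff y\right)^{1/p}\int_{\R^n}|\nabla\psi|^2\diff x
\end{equation}
for all $\psi\in\Cc(\R^n)$. Other proofs were found by Schechter \cite{S} and by Chiarenza and Frasca \cite{CF}. Both use Riesz potentials and maximal functions.

Lansade \cite{L} extended \eqref{eq:euclid} to weighted manifolds with a relative Faber--Krahn inequality. He starts from Grigor'yan's Gaussian upper bound for the heat kernel \cite{G} and deduces bounds for the Riesz and Bessel kernels. He compares these operators with fractional maximal functions by localizing a theorem of P\'erez and Wheeden \cite{PW}, and then removes an auxiliary reverse doubling hypothesis by passing to $\R\times M$. Carron and Lansade \cite[Theorem 3.4]{CL} later obtained a testing condition for the trace inequality on non-parabolic manifolds of this class. Their harmonic analysis follows an argument of Verbitsky, and the geometry still enters through the Gaussian bound and the kernel of $\Delta^{-1/2}$. Recently Do \cite{D} proved trace inequalities for measures by a covering argument, but under a Poincar\'e inequality and a growth condition with a power gain at small scales, which excludes the critical scaling of \eqref{eq:euclid}.

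Our purpose is to derive Lansade's theorem directly from the Faber--Krahn inequality. We use no heat kernel, integral operator, maximal function, dyadic cube or interpolation theorem, and one argument gives both the local and the global statement.

The idea is to treat all potentials at once. Let $\Phi(E)$ be the supremum of $\int_E V\diff\mu$ over the potentials of Morrey norm at most $1$. In the global case we show that
\begin{equation}\label{eq:idea}
 \Phi(\{|\psi|>2t\})\leq \frac18\,\Phi(\{|\psi|>t\})+\frac{C}{t^2}\int_{\{t<|\psi|\leq 2t\}}|\nabla\psi|^2\diff\mu,
\end{equation}
up to a term which disappears at large scales, and we sum over $t=2^k$. To get \eqref{eq:idea}, we cover $\{|\psi|>2t\}$ by balls in which it has a fixed small density. By the Faber--Krahn inequality, in each ball either $\psi$ has enough energy to pay for the potential, or $\{|\psi|>t\}$ has a much larger density. In the second case, spreading the potential over the ball produces a new potential with a much larger integral on $\{|\psi|>t\}$.

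Several ingredients are classical. Dyadic truncation is due to Maz'ya \cite{M}; see \cite{BCLS} for its use with Faber--Krahn inequalities. The choice of the balls is a Calder\'on--Zygmund stopping time, as in Gustin's boxing inequality \cite{Gu}. Absorbing the first term of \eqref{eq:idea} is the good-$\lambda$ method of Burkholder and Gundy \cite{BG}, which Muckenhoupt and Wheeden \cite{MW} applied to Riesz potentials. Replacing $V$ by a more regular potential of comparable Morrey norm is also the starting point of \cite{CF}. Our contribution is the inequality for $\Phi$ (Proposition \ref{pr:key}) and its derivation from the Faber--Krahn inequality.

\subsection{Definitions and notation}

Throughout, $(M,g,\mu)$ is a complete weighted manifold: $(M,g)$ is a complete Riemannian manifold, with distance $d$, and $\mu$ has a smooth positive density with respect to the Riemannian volume. Balls are open, and $\kappa B=B(x,\kappa r)$ if $B=B(x,r)$. We write $\fint_B$ for the $\mu$-average over $B$, $\chi_E$ for the indicator of $E$, and $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

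Let $\Delta$ be the non-negative Laplacian associated with the form $\|\nabla\psi\|_2^2$. A \emph{potential} is a non-negative function in $L^1_{loc}(M)$. For an open set $U$ and a potential $V$, put
\[
 \lambda_1(U)=\inf_{0\neq\psi\in\Cc(U)}\frac{\|\nabla\psi\|_2^2}{\|\psi\|_2^2},\qquad
 \lambda_1(\Delta-V)=\inf_{0\neq\psi\in\Cc(M)}\frac{\|\nabla\psi\|_2^2-\int_M V\psi^2\diff\mu}{\|\psi\|_2^2}.
\]
The Morrey norms of $V$ are
\[
 N_{p,R}(V)=\sup_{x\in M,\ 0<r<R}r^2\left(\fint_{B(x,r)}V^p\diff\mu\right)^{1/p},\qquad N_p(V)=\sup_{R>0}N_{p,R}(V).
\]

\begin{definition}
Let $b,\eta,R>0$. The relative Faber--Krahn inequality at scale $R$, denoted $\FK_R$, is the property that
\begin{equation}\label{eq:FK}
 \lambda_1(U)\geq\frac{b}{r^2}\left(\frac{\mu(B)}{\mu(U)}\right)^{2/\eta}
\end{equation}
for every ball $B$ of radius $r\leq R$ and every non-empty relatively compact open set $U\subset B$. We write $\FK$ when this holds for all $R$ with the same $b$ and $\eta$.
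\end{definition}

\subsection{Statements of the results}

The five theorems below are due to Lansade, and are numbered as in the arXiv version of \cite{L}. The first two are the ones for which we give a new proof.

\begin{theorem}\label{th:global}
Assume $\FK$ and let $p>1$. There is $C=C(b,\eta,p)$ such that, for every potential $V$ and every $\psi\in\Cc(M)$,
\begin{equation}\label{eq:global}
 \int_M V\psi^2\diff\mu\leq C N_p(V)\int_M|\nabla\psi|^2\diff\mu.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:local}
Assume $\FK_R$ and let $p>1$. There is $C=C(b,\eta,p)$ such that, for every potential $V$ and every $\psi\in\Cc(M)$,
\begin{equation}\label{eq:local}
 \int_M V\psi^2\diff\mu\leq C N_{p,R}(V)\left(\int_M|\nabla\psi|^2\diff\mu+\frac1{R^2}\int_M\psi^2\diff\mu\right).
\end{equation}
\end{theorem}

The other three follow from these essentially as in \cite{L}. We include the short deductions for completeness.

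\begin{theorem}\label{th:spectrum}
Assume $\FK$ and let $p>1$. There are $c=c(b,\eta)>0$ and $C=C(b,\eta,p)$ such that, for every potential $V$,
\[
 \sup_{x\in M,\,r>0}\left(c\fint_{B(x,r)}V\diff\mu-\frac1{r^2}\right)\leq-\lambda_1(\Delta-V)\leq
 \sup_{x\in M,\,r>0}\left(C\left(\fint_{B(x,r)}V^p\diff\mu\right)^{1/p}-\frac1{r^2}\right).
\]
\end{theorem}

\begin{theorem}\label{th:gap}
Assume $\FK_R$ and $\lambda_1(M)>0$, and let $p>1$. There is $C=C(b,\eta,p)$ such that, for every potential $V$ and every $\psi\in\Cc(M)$,
\[
 \int_M V\psi^2\diff\mu\leq C N_{p,R}(V)\,\frac{1+\lambda_1(M)R^2}{\lambda_1(M)R^2}\int_M|\nabla\psi|^2\diff\mu.
\]
\end{theorem}

\subsection{$L^2$ Hardy inequality}

The inverse square of the distance to a point has finite Morrey norm when volumes grow fast enough. This gives the last result.

\begin{theorem}\label{th:Hardy}
Assume $\FK$, and suppose that for some $a>0$ and $\nu>2$,
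\begin{equation}\label{eq:RD}
 \mu(B(x,r'))\geq a\,(r'/r)^\nu\,\mu(B(x,r))\qquad (x\in M,\ 0<r\leq r').
\end{equation}
There is $C=C(b,\eta,a,\nu)$ such that, for every $o\in M$ and every $\psi\in\Cc(M)$,
\[
 \int_M\frac{\psi^2}{d(o,\cdot)^2}\diff\mu\leq C\int_M|\nabla\psi|^2\diff\mu.
\]
\end{theorem}

\subsection{Examples}

With the Riemannian measure, $\FK$ holds when the Ricci curvature is non-negative. It also holds on the connected sum of two copies of $\R^n$, $n\geq3$, where the scale invariant Poincar\'e inequality fails; see \cite{L}. A proof of Theorem \ref{th:global} therefore cannot rely on that inequality to control the oscillation of $\psi$ on balls.

\section{Covering and averaging}

We use Vitali's lemma in the following form \cite[Theorem 1.2]{H}.

\begin{lemma}[Vitali]\label{le:Vitali}
Every family of balls of $M$ with bounded radii has a finite or countable subfamily $(B_i)$ of pairwise disjoint balls such that the balls $5B_i$ cover the union of the whole family.
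\end{lemma}

In this section we assume the doubling property
\begin{equation}\label{eq:doubling}
 \mu(B)\leq A\,\mu(\tfrac12B)\quad\text{for every ball $B$ of radius at most $R$},
\end{equation}
and $C$ denotes constants depending only on $A$ and $p$. The next lemma says that the Morrey norm stays bounded when pieces of $V^p$ are spread evenly over nearby disjoint balls.

\begin{lemma}\label{le:average}
Let $V$ be a potential with $N_{p,R}(V)\leq1$. Let $B_i$ be pairwise disjoint balls of radii $r_i\leq R/10$, and let $E_i\subset5B_i$ be pairwise disjoint Borel sets. Put
\[
 a_i=\left(\frac1{\mu(B_i)}\int_{E_i}V^p\diff\mu\right)^{1/p},\qquad W=\sum_i a_i\chi_{B_i}.
\]
Then $a_i\leq Cr_i^{-2}$ and $N_{p,R}(W)\leq C$.
\end{lemma}

\begin{proof}
The first claim holds because $a_i^p\leq(5r_i)^{-2p}\mu(5B_i)/\mu(B_i)$. For the second, we must show that every ball $B$ of radius $r<R$ satisfies
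\begin{equation}\label{eq:W}
 \int_BW^p\diff\mu=\sum_i a_i^p\,\mu(B\cap B_i)\leq Cr^{-2p}\mu(B).
\end{equation}
Suppose first that $r<R/2$. The indices with $r_i\geq r/6$ have $a_i\leq Cr^{-2}$, so together they contribute at most $Cr^{-2p}\mu(B)$. If $r_i<r/6$ and $B_i$ meets $B$, then $E_i\subset5B_i\subset2B$. As the $E_i$ are disjoint, these indices contribute at most $\int_{2B}V^p\diff\mu\leq A(2r)^{-2p}\mu(B)$.

Suppose now that $R/2\leq r<R$. Since $d$ is a geodesic distance, $B$ is the union of the balls of radius $R/20$ that it contains. Lemma \ref{le:Vitali} gives disjoint balls $D_j\subset B$ of this radius with $B\subset\bigcup_j5D_j$. By the first case and \eqref{eq:doubling}, $\int_{5D_j}W^p\diff\mu\leq CR^{-2p}\mu(D_j)$. Summing over $j$ gives \eqref{eq:W}.
\end{proof}

\section{Two consequences of the relative Faber--Krahn inequality}

Assume $\FK_R$. If $f\geq0$ is a Lipschitz function on $M$ which vanishes outside a ball $B$ of radius $r\leq R$, then
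\begin{equation}\label{eq:FKf}
 \int_Bf^2\diff\mu\leq\frac{r^2}{b}\left(\frac{\mu(\{f>0\})}{\mu(B)}\right)^{2/\eta}\int_B|\nabla f|^2\diff\mu.
\end{equation}
Indeed, $U=\{f>\varepsilon\}$ is relatively compact in $B$ by completeness. The Lipschitz function $(f-2\varepsilon)_+$ has compact support in $U$, so it may be used to test $\lambda_1(U)$. Apply \eqref{eq:FK} and let $\varepsilon\to0$.

\subsection{Faber--Krahn and doubling}

The following fact and its proof by iteration are well known \cite{G,C}.

\begin{lemma}\label{le:doubling}
Property \eqref{eq:doubling} holds with $A=A(b,\eta)$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ with $r\leq R$, and put $v_j=\mu(2^{-j}B)/\mu(B)$ and $q=1+2/\eta$. Inequality \eqref{eq:FKf} for $f=(2^{-j}r-d(x,\cdot))_+$ gives $v_{j+1}\leq b^{-1}4^{j+1}v_j^q$. Take logarithms, divide by $q^{j+1}$ and sum over $1\leq j<m$:
\[
 q^{-m}\log v_m\leq q^{-1}\log v_1+\sum_{j=2}^mq^{-j}\log(4^j/b).
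\]
As $s\to0$, $\mu(B(x,s))$ is equivalent to a positive multiple of $s^{\dim M}$. Hence $\log v_m=O(m)$, and the left side tends to $0$. Therefore $\log(1/v_1)\leq\sum_{j\geq2}q^{1-j}\log(4^j/b)$.
\end{proof}

\subsection{A density estimate}

Suppose that a function equals $1$ on a fraction $\delta$ of a ball and has little energy. We show that it is positive on a fraction at least of order $\delta^\alpha$ of the doubled ball, with $\alpha>0$ as small as we wish. We use a high power of a cutoff function, a familiar device in interior elliptic estimates.

\begin{lemma}\label{le:density}
Let $\alpha,\delta\in(0,1)$, let $B$ be a ball of radius $r\leq R$, and let $u:M\to[0,1]$ be a Lipschitz function with $\mu(\{u=1\}\cap\frac12B)\geq\delta\mu(\frac12B)$. Then, with $C=C(b,\eta,\alpha)$,
\begin{equation}\label{eq:density}
 \mu(B)\leq C\delta^{-1}r^2\int_B|\nabla u|^2\diff\mu+C\delta^{-\alpha}\mu(\{u>0\}\cap B).
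\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be the center of $B$, and put $\varphi=(1-d(x,\cdot)/r)_+$ and $\theta=\mu(\{u>0\}\cap B)/\mu(B)\leq1$. Let $k=\lceil\eta/(2\alpha)\rceil$. Inequality \eqref{eq:FKf} for $f=\varphi^ku$ gives
\[
 \int_B\varphi^{2k}u^2\diff\mu\leq\frac{2r^2}{b}\int_B|\nabla u|^2\diff\mu+\tau\int_B\varphi^{2k-2}u^2\diff\mu,\qquad\tau=\frac{2k^2}{b}\,\theta^{2/\eta}.
\]
By considering the cases $\varphi^2\geq2\tau$ and $\varphi^2<2\tau$, we see that $\tau\varphi^{2k-2}\leq\frac12\varphi^{2k}+\frac12(2\tau)^k$. Hence
\[
 \fint_B\varphi^{2k}u^2\diff\mu\leq\frac{4r^2}{b}\fint_B|\nabla u|^2\diff\mu+(2\tau)^k.
\]
The left side is at least $4^{-k}\delta/A$, because $\varphi\geq\frac12$ on $\frac12B$. Since $2k/\eta\geq1/\alpha$, we obtain
\[
 \delta\leq Cr^2\fint_B|\nabla u|^2\diff\mu+C\theta^{1/\alpha}.
\]
One of the two terms on the right is at least $\delta/2$. So either $1\leq2C\delta^{-1}r^2\fint_B|\nabla u|^2\diff\mu$, or $1\leq(2C/\delta)^\alpha\theta$. Each of these implies \eqref{eq:density}.
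\end{proof}

\section{Proof of the main results}

Assume $\FK_R$ and fix $p>1$. In this section, $C$ denotes constants depending only on $b$, $\eta$ and $p$. For a Borel set $E$, define
\[
 \Phi(E)=\sup\left\{\int_EV\diff\mu\;:\;V\geq0,\ N_{p,R}(V)\leq1\right\}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:Phiball}
 \Phi(B)\leq r^{-2}\mu(B)\quad\text{for every ball $B$ of radius $r<R$}.
\end{equation}
As $\Phi$ is monotone and subadditive, it is finite on relatively compact sets.

\subsection{Comparison of two level sets}

\begin{proposition}\label{pr:key}
Let $u:M\to[0,1]$ be a compactly supported Lipschitz function which equals $1$ on an open set $E$, and let $\Omega=\{u>0\}$. Then
\[
 \Phi(E)\leq\frac18\,\Phi(\Omega)+C\int_M|\nabla u|^2\diff\mu+\frac{C}{R^2}\,\mu(E).
\]
\end{proposition}

\begin{proof}
Put $\alpha=\frac12(1-\frac1p)$, which is positive because $p>1$. Let $\delta\in(0,1)$. We choose $\delta$ at the end, and until then the constants do not depend on it.

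For $x\in E$, let $B_x$ be the ball centered at $x$ whose radius is the largest of the numbers $10^{-j}R$, $j\geq1$, for which
\begin{equation}\label{eq:stop}
 \mu(E\cap\tfrac12B_x)\geq\delta\,\mu(\tfrac12B_x).
\end{equation}
It exists because $E$ is open. By Lemma \ref{le:Vitali}, we can select among the $B_x$ disjoint balls $B_i$, of radii $r_i$, such that the $5B_i$ cover $E$. Partition $E$ into Borel sets $E_i\subset5B_i$. Let $V$ be a potential with $N_{p,R}(V)\leq1$, and define $a_i$ and $W$ as in Lemma \ref{le:average}.

If $r_i=R/10$, then \eqref{eq:Phiball}, doubling and \eqref{eq:stop} give
\begin{equation}\label{eq:large}
 \int_{E_i}V\diff\mu\leq4R^{-2}\mu(5B_i)\leq C\delta^{-1}R^{-2}\mu(E\cap B_i).
\end{equation}

If $r_i<R/10$, then \eqref{eq:stop} fails for the ball $10B_i$. Thus $\mu(E_i)\leq\delta\mu(5B_i)\leq A^3\delta\mu(B_i)$, and by H\"older's inequality
\[
 \int_{E_i}V\diff\mu\leq a_i\,\mu(B_i)^{1/p}\mu(E_i)^{1-1/p}\leq C\delta^{2\alpha}a_i\,\mu(B_i).
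\]
By \eqref{eq:stop}, we may bound $\mu(B_i)$ by Lemma \ref{le:density}. Since $a_ir_i^2\leq C$, and $W=a_i$ on $B_i$, we get
\begin{equation}\label{eq:small}
 \int_{E_i}V\diff\mu\leq C\delta^{-1}\int_{B_i}|\nabla u|^2\diff\mu+C\delta^\alpha\int_{\Omega\cap B_i}W\diff\mu.
\end{equation}

Now sum \eqref{eq:large} and \eqref{eq:small} over the disjoint balls $B_i$. Lemma \ref{le:average} gives $N_{p,R}(W)\leq C$, so $\int_\Omega W\diff\mu\leq C\Phi(\Omega)$. Therefore
\[
 \int_EV\diff\mu\leq C\delta^\alpha\,\Phi(\Omega)+C\delta^{-1}\left(\int_M|\nabla u|^2\diff\mu+R^{-2}\mu(E)\right).
\]
Choose $\delta=\delta(b,\eta,p)$ so that $C\delta^\alpha\leq\frac18$, and take the supremum over $V$.
\end{proof}

\subsection{The local and global inequalities (Theorems \ref{th:local} and \ref{th:global})}

Let $\psi\in\Cc(M)$. For $k\in\Z$, put
\[
 \Omega_k=\{|\psi|>2^k\},\qquad u_k=\min\left(1,(2^{-k}|\psi|-1)_+\right).
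\]
Summing a geometric series at each point, we find
\begin{equation}\label{eq:layer}
 \tfrac13\psi^2\leq\sum_{k\in\Z}4^k\chi_{\Omega_k}\leq\tfrac43\psi^2.
\end{equation}
The sum $S=\sum_{k\in\Z}4^k\Phi(\Omega_k)$ is finite, because the $\Omega_k$ lie in the support of $\psi$ and are empty for large $k$.

We have $u_k=1$ on $\Omega_{k+1}$, $\{u_k>0\}=\Omega_k$, and $|\nabla u_k|\leq2^{-k}|\nabla\psi|\chi_{\Omega_k\setminus\Omega_{k+1}}$ almost everywhere. Proposition \ref{pr:key} therefore gives
\[
 4^k\Phi(\Omega_{k+1})\leq\frac{4^k}8\,\Phi(\Omega_k)+C\int_{\Omega_k\setminus\Omega_{k+1}}|\nabla\psi|^2\diff\mu+\frac{C}{R^2}\,4^k\mu(\Omega_{k+1}).
\]
Summing over $k$ and using \eqref{eq:layer}, we obtain
\[
 \frac S4\leq\frac S8+C\left(\|\nabla\psi\|_2^2+R^{-2}\|\psi\|_2^2\right).
\]
If $N_{p,R}(V)\leq1$, then \eqref{eq:layer} and the definition of $\Phi$ now give
\[
 \int_MV\psi^2\diff\mu\leq3S\leq24\,C\left(\|\nabla\psi\|_2^2+R^{-2}\|\psi\|_2^2\right).
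\]
Theorem \ref{th:local} follows by homogeneity in $V$.

Under $\FK$, inequality \eqref{eq:local} holds for every $R$ with the same constant. Since $N_{p,R}(V)\leq N_p(V)$, letting $R\to\infty$ proves Theorem \ref{th:global}.\qed

\subsection{The bottom of the spectrum (Theorems \ref{th:spectrum} and \ref{th:gap})}

Theorem \ref{th:gap} follows by inserting $\|\psi\|_2^2\leq\lambda_1(M)^{-1}\|\nabla\psi\|_2^2$ in \eqref{eq:local}.

For the upper bound in Theorem \ref{th:spectrum}, let $C_0$ be the constant in \eqref{eq:local}, and let $L$ be the supremum on the right side with $C=2C_0$. Large radii show that $L\geq0$, and we may assume $L<\infty$. If $R^{-2}>L$, then $2C_0N_{p,R}(V)\leq1+LR^2\leq2$, so \eqref{eq:local} gives $-\lambda_1(\Delta-V)\leq R^{-2}$. Let $R^{-2}$ decrease to $L$.

For the lower bound, fix an integer $m\geq0$ with $4^m\geq A$. Given $B=B(x,r)$, put $s=2^mr$ and $\psi=\min(1,(2-d(x,\cdot)/s)_+)$. Then $\psi=1$ on $B(x,s)\supset B$, and by doubling
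\[
 \|\nabla\psi\|_2^2\leq As^{-2}\mu(B(x,s))\leq r^{-2}\|\psi\|_2^2,\qquad\|\psi\|_2^2\leq A^{m+1}\mu(B).
\]
The function $\psi$ is a limit, uniformly and in $W^{1,2}$, of smooth functions supported in a fixed compact set. It may thus be used as a test function, and $-\lambda_1(\Delta-V)\geq A^{-m-1}\fint_BV\diff\mu-r^{-2}$.\qed

\section{Hardy inequality}

\begin{proof}[Proof of Theorem \ref{th:Hardy}]
Fix $p\in(1,\nu/2)$ and let $V=d(o,\cdot)^{-2}$. By Theorem \ref{th:global}, it suffices to bound $N_p(V)$. Let $B=B(x,r)$. If $d(o,x)\geq2r$, then $V\leq r^{-2}$ on $B$. Otherwise $B\subset B(o,3r)\subset5B$. Splitting $B(o,3r)$ into dyadic annuli, and using \eqref{eq:RD} and doubling, we get
\[
 \int_BV^p\diff\mu\leq\sum_{j\geq0}\left(\frac{3r}{2^{j+1}}\right)^{-2p}\frac{2^{-j\nu}}{a}\,\mu(B(o,3r))\leq Cr^{-2p}\mu(B),
\]
where the series converges because $2p<\nu$.
\end{proof}

\end{document}
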